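\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{Movable Intersections And The Optimal Morse Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We find the best lower bound for the volume of the difference of a pseudo-effective class and a movable class on a compact K\"ahler manifold, in terms of all their movable intersection numbers. This gives the optimal numerical bigness criterion. We also prove Morse inequalities without the movability assumption and without the K\"ahler assumption, and we sharpen the bigness criterion for $(n-1,n-1)$-classes.
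\end{abstract}
\maketitle

\section{Introduction}
All manifolds in this note are connected and, unless stated otherwise, of dimension $n\geq2$. For two nef classes $\alpha,\beta$, the Morse inequality reads
\begin{equation}\label{morse}
\vol(\alpha-\beta)\geq \alpha^n-n\alpha^{n-1}\cdot\beta .
\end{equation}
For line bundles on projective manifolds it goes back to \cite{Dem85,Siu93,Tra95}. In general, following \cite{Bou02}, the volume of a real Bott--Chern $(1,1)$-class $\gamma$ is
$$\vol(\gamma)=\sup_T\int_XT_{ac}^n .$$
Here $T$ runs over the closed positive currents in $\gamma$, $T_{ac}$ is the absolutely continuous part, and $\sup\emptyset=0$. The class is big if it contains a K\"ahler current.

\begin{conjecture}\label{conj}
(see \cite[Conjecture 10.1(ii)]{BDPP13}) If $\alpha,\beta$ are nef classes on a compact complex manifold and $\alpha^n-n\alpha^{n-1}\cdot\beta>0$, then $\alpha-\beta$ is big and \eqref{morse} holds.
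\end{conjecture}

On K\"ahler manifolds, bigness was proved by Popovici \cite{Pop16}, after work of Chiose \cite{Chi16} and Xiao \cite{Xia15}. The inequality was proved by Witt Nystr\"om \cite{WN19} on projective manifolds, and recently by Tosatti \cite{Tos26} on all compact K\"ahler manifolds. Liu, Ma, Marinescu and Qin \cite{LMMQ26} have since obtained the version with Morse integrals of smooth forms, on projective manifolds and, under a nonvanishing hypothesis, on K\"ahler manifolds.

Xiao \cite[Theorem 1.1]{Xia14} extended the bigness criterion on K\"ahler manifolds to a pseudo-effective class $\alpha$ and a movable class $\beta$, by means of the movable intersection product $\langle-\rangle$. His Proposition 1.1 and Tosatti's theorem together give the quantitative form
\begin{equation}\label{xiao}
\vol(\alpha-\beta)\geq\vol(\alpha)-n\langle\alpha^{n-1}\rangle\cdot\beta .
\end{equation}
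The constant $n$ cannot be lowered. Still, the criterion is far from necessary: if $\alpha$ is K\"ahler and $\beta=c\alpha$, it asks for $c<1/n$ in place of $c<1$. It also uses only the first two of the numbers
$$s_k=\langle\alpha^{n-k}\cdot\beta^k\rangle,\qquad 0\leq k\leq n .$$

\begin{problem}\label{problem}
What is the best lower bound for $\vol(\alpha-\beta)$ in terms of $s_0,\dots,s_n$? Exactly which values of these numbers force $\alpha-\beta$ to be big?
\end{problem}

For nef divisors, the second question is the sharp form of Teissier's inradius problem \cite{Tei82}. Our first two results solve Problem \ref{problem}. We write $x_+=\max(x,0)$.

\begin{theorem}\label{main}
Let $X$ be a compact K\"ahler manifold, and let $\alpha,\beta\in H^{1,1}(X,\mathbb R)$ be pseudo-effective classes with $\beta$ movable. Put $\rho=(1-s_2/s_1)_+$, with $\rho=1$ if $s_1=0$. Then
\begin{equation}\label{opt}
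\vol(\alpha-\beta)\ \geq\ F(s_0,s_1,s_2):=s_0-(1+\rho+\dots+\rho^{n-1})\,s_1 .
\end{equation}
In particular, $\alpha-\beta$ contains a K\"ahler current if $F(s_0,s_1,s_2)>0$.
\end{theorem}

We have $s_0=\vol(\alpha)$ and $s_1\leq\langle\alpha^{n-1}\rangle\cdot\beta$. So \eqref{opt} implies \eqref{xiao}, and it is strictly stronger when $s_1,s_2>0$, for instance when both classes are big.

Call a sequence $(s_0,\dots,s_n)$ \emph{admissible} if $s_0>0$ and $s_k=s_0q_1\cdots q_k$ with $q_1\geq\dots\geq q_n\geq0$. By the Khovanskii--Teissier inequalities, the movable intersection numbers form an admissible sequence whenever $\alpha$ is big.

\begin{theorem}\label{sharp}
For every admissible sequence of rational numbers $(s_0,\dots,s_n)$, there are a projective manifold $X$ and nef classes $\alpha,\beta\in H^{1,1}(X,\mathbb R)$ such that
$$\alpha^{n-k}\cdot\beta^k=s_k\quad(0\leq k\leq n),\qquad \vol(\alpha-\beta)=F(s_0,s_1,s_2)_+ .$$
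\end{theorem}

Rational sequences are dense among admissible ones. Hence $F_+$ is the largest continuous function of an admissible sequence $(s_0,\dots,s_n)$ that bounds the volume from below. In particular, knowing $s_3,\dots,s_n$ brings no further gain.

\begin{remark}
Suppose that $s_0,s_1,s_2>0$ and put $q=s_2/s_1$. Theorem \ref{main} shows that $\alpha-t\beta$ is big for
$$0\leq t<\frac1q\Big(1-\big(1-qs_0/s_1\big)^{1/n}\Big).$$
The Diskant inequality of Boucksom, Favre and Jonsson \cite[Theorem F]{BFJ09} is the same statement for big and nef divisors, with $q$ replaced by $(s_n/s_1)^{1/(n-1)}\leq q$, which gives a smaller range. The idea of integrating the derivative of the volume along $\alpha-t\beta$ comes from \cite{Dis73,BFJ09}. What differs here is the bound used for this derivative, and the fact that it is attained. For related inradius bounds for convex bodies, see \cite{SY88}. To our knowledge, Theorems \ref{main} and \ref{sharp} are new even on projective manifolds.
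\end{remark}

Trapani's example \cite[Example 3.8]{Tra95} shows that \eqref{xiao} fails if $\beta$ is not movable. The proof of Theorem \ref{main} nevertheless gives an inequality for all pseudo-effective classes. Let $\beta=\sum_j\beta_j$ be the divisorial Zariski decomposition, with zero terms omitted. Thus at most one term is the movable part, and the others are positive multiples of prime divisors.

\begin{theorem}\label{psef}
Let $X$ be a compact K\"ahler manifold, and let $\alpha,\beta$ be pseudo-effective classes. Let $\eta$ be a nef class with $\eta^{n-1}\cdot\beta_j>0$ for all $j$, for instance a K\"ahler class. Then
$$\vol(\alpha-\beta)\geq\vol(\alpha)-n\sum_j\int_0^1
\frac{\big((\alpha-t\beta)\cdot\eta^{n-2}\cdot\beta_j\big)_+^{n-1}}{(\eta^{n-1}\cdot\beta_j)^{n-2}}\,dt .$$
\end{theorem}

\begin{remark}
If $\alpha$ is K\"ahler we may take $\eta=\alpha$. Then \eqref{morse} follows for every pseudo-effective $\beta$ with $\alpha^{n-2}\cdot\beta\cdot\beta_j\geq0$ for all $j$. For line bundles with $\alpha$ nef, a different correction was found in \cite[Theorem 3.3]{Tra11}. It depends on a positivity bound for the tangent bundle, which is not needed here.
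\end{remark}

Next we remove the K\"ahler assumption from \eqref{morse}, for classes with semipositive representatives.

\begin{theorem}\label{herm}
Let $X$ be any compact complex manifold. Let $a,b$ be smooth closed semipositive $(1,1)$-forms with $v:=\int_X(a^n-na^{n-1}\wedge b)>0$. Then for every smooth positive volume form $dV$ of mass one, the Bott--Chern class $\{a-b\}$ contains a closed positive current $T$ with $T_{ac}^n\geq v\,dV$ almost everywhere. In particular $\vol(\{a-b\})\geq v$.
\end{theorem}

\begin{remark}
We do not assume the bounded mass property for Hermitian metrics, which can fail \cite{XZ26}. Theorem \ref{herm} falls short of Conjecture \ref{conj} in two ways: the classes are semipositive rather than nef, and we do not obtain a K\"ahler current. For $b=0$, the second point is a case of a conjecture of Demailly and P\u aun \cite{DP04}, which we do not settle.
\end{remark}

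Finally, we improve the criterion for $(n-1,n-1)$-classes in \cite[Theorem 1.3]{Xia14} by adding a nonnegative term.

\begin{theorem}\label{curves}
Let $X$ be a compact K\"ahler manifold, and let $\alpha,\beta$ be pseudo-effective classes with $\vol(\alpha)\geq\vol(\beta)$. If
$$\vol(\alpha)-n\,\alpha\cdot\langle\beta^{n-1}\rangle+(n-1)\vol(\beta)>0,$$
then $\langle\alpha^{n-1}\rangle-\langle\beta^{n-1}\rangle$ contains a strictly positive $(n-1,n-1)$-current.
\end{theorem}

\section{Technical preliminaries}
In this section $(X,\omega)$ is a compact K\"ahler manifold, and modifications are taken to be smooth and K\"ahler.

\subsection{Volumes and movable classes}
The volume is continuous, is positive exactly on big classes, and equals $\gamma^n$ on a nef class $\gamma$; see \cite{Bou02}. By definition it does not decrease when a pseudo-effective class is added. For a modification $\mu:Y\to X$, pulling back and pushing forward currents gives
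\begin{equation}\label{push}
\vol(\mu^*\gamma)=\vol(\gamma),\qquad\vol(\mu_*\gamma')\geq\vol(\gamma').
\end{equation}

By \cite{Bou04}, a pseudo-effective class has a divisorial Zariski decomposition $\beta=Z(\beta)+\sum\nu_j\{D_j\}$, a finite sum over prime divisors. The class is movable if $\beta=Z(\beta)$. Movable classes form a closed convex cone, which contains the nef classes and all the classes $Z(\beta)$. If $\beta$ is movable and $\varepsilon>0$, then $\beta+\varepsilon\omega=\pi_*\widehat\omega$ for a modification $\pi$ and a K\"ahler class $\widehat\omega$ \cite[Proposition 2.3]{Bou04}.

\subsection{Movable intersections}
We use the construction in \cite[Theorem 3.5]{BDPP13}. For big classes $\alpha,\beta$, there are modifications $\mu_m$ and decompositions
$$\mu_m^*\alpha=\alpha_m+\{E_m\},\qquad\mu_m^*\beta=\beta_m+\{E'_m\},$$
with $\alpha_m,\beta_m$ big and nef and $E_m,E_m'$ effective $\mathbb R$-divisors, such that
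\begin{equation}\label{fujita}
(\mu_m)_*(\alpha_m^k\cdot\beta_m^l)\longrightarrow\langle\alpha^k\cdot\beta^l\rangle\qquad(k+l\leq n).
\end{equation}
Such decompositions form a directed set, so one sequence serves for all $(k,l)$. For pseudo-effective classes, one adds $\varepsilon\omega$ to each and lets $\varepsilon\downarrow0$. We have $\langle\alpha^n\rangle=\vol(\alpha)$, $\langle\beta\rangle=Z(\beta)$ and $\langle\alpha^{n-1}\cdot\beta\rangle\leq\langle\alpha^{n-1}\rangle\cdot\beta$.

Let $\gamma,\eta$ be nef and let $\Gamma$ be a product of $n-d$ nef classes. The Khovanskii--Teissier inequalities (see \cite{DN06}) say that $k\mapsto\gamma^k\cdot\eta^{d-k}\cdot\Gamma$ is log-concave. For K\"ahler classes, and then for nef classes by continuity, they give
\begin{equation}\label{kt}
(\gamma^d\cdot\Gamma)\,(\eta^d\cdot\Gamma)^{d-1}\leq(\gamma\cdot\eta^{d-1}\cdot\Gamma)^d .
\end{equation}
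By \eqref{fujita}, any two pseudo-effective classes $\gamma,\beta$ therefore satisfy
\begin{equation}\label{ktmov}
\gamma\cdot\langle\beta^{n-1}\rangle\geq\vol(\gamma)^{1/n}\vol(\beta)^{(n-1)/n}.
\end{equation}

\subsection{The derivative of the volume}
\begin{proposition}\label{deriv}
(see \cite[Corollaries 1.2 and 1.3]{Tos26}) Let $\gamma$ be a big class.
\begin{enumerate}
\item The volume is $\mathcal C^1$ near $\gamma$, and its derivative at $\gamma$ in the direction $\zeta$ is $n\langle\gamma^{n-1}\rangle\cdot\zeta$.
\item For a prime divisor $D$, the number $\langle\gamma^{n-1}\rangle\cdot D$ equals the numerical restricted volume
$$\lim_{\varepsilon\downarrow0}\ \sup_T\int_{D_{\rm reg}\setminus{\rm Sing}(T)}(T+\varepsilon\omega)^{n-1}.$$
Here $T\geq-\varepsilon\omega$ runs over the closed currents in $\gamma$ with analytic singularities not containing $D$, and $\sup\emptyset=0$.
\end{enumerate}
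\end{proposition}
Part (1) is equivalent to \eqref{morse}; see \cite{BFJ09} and \cite[Proposition 1.1]{Xia14}. Part (2) also rests on work of Witt Nystr\"om and Vu, and we need it only for Theorem \ref{psef}.

\section{Proof of the main results}
We start with an upper bound for the derivative of the volume on a compact K\"ahler manifold.

\begin{lemma}\label{key}
Let $\gamma$ be big, and let $\zeta$ be either a movable class or a positive multiple of the class of a prime divisor. If $\eta$ is nef and $\eta^{n-1}\cdot\zeta>0$, then
$$\langle\gamma^{n-1}\rangle\cdot\zeta\leq\frac{(\gamma\cdot\eta^{n-2}\cdot\zeta)_+^{n-1}}{(\eta^{n-1}\cdot\zeta)^{n-2}} .$$
\end{lemma}

\begin{proof}
Suppose first that $\zeta$ is nef. Take $\mu_m^*\gamma=\gamma_m+\{E_m\}$ as in \eqref{fujita}. By \eqref{kt} with $\Gamma=\mu_m^*\zeta$, and since $E_m$ is effective,
$$(\gamma_m^{n-1}\cdot\mu_m^*\zeta)(\eta^{n-1}\cdot\zeta)^{n-2}
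\leq\big(\gamma_m\cdot\mu_m^*(\eta^{n-2}\cdot\zeta)\big)^{n-1}
\leq(\gamma\cdot\eta^{n-2}\cdot\zeta)^{n-1}.$$
Now let $m\to\infty$.

Suppose next that $\zeta$ is movable. Both sides are continuous in $\zeta$, so we may assume that $\zeta=\pi_*\widehat\omega$ with $\widehat\omega$ K\"ahler. By \eqref{push}, we have $\vol(\gamma+t\zeta)\geq\vol(\pi^*\gamma+t\widehat\omega)$ for all real $t$, with equality at $t=0$. The derivatives at $0$ therefore agree, that is,
$$\langle\gamma^{n-1}\rangle\cdot\zeta=\langle(\pi^*\gamma)^{n-1}\rangle\cdot\widehat\omega .$$
Apply the nef case to $\pi^*\gamma,\pi^*\eta,\widehat\omega$ and use the projection formula.

In the last case we may assume $\zeta=\{D\}$ by homogeneity. Let $T$ be as in Proposition \ref{deriv}(2). Choose a K\"ahler desingularization $\nu:\widetilde D\to D$ on which $\nu^*(T+\varepsilon\omega)=\theta+[E]$, with $\theta$ smooth semipositive and $E$ effective. Then \eqref{kt} on the $(n-1)$-fold $\widetilde D$ gives
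$$\Big(\int_{\widetilde D}\theta^{n-1}\Big)(\eta^{n-1}\cdot D)^{n-2}
\leq\big(\{\theta\}\cdot\nu^*\eta^{n-2}\big)^{n-1}
\leq\big((\gamma+\varepsilon\omega)\cdot\eta^{n-2}\cdot D\big)_+^{n-1}.$$
The integral on the left is the one in Proposition \ref{deriv}(2). Take the supremum over $T$ and let $\varepsilon\downarrow0$.
\end{proof}

\begin{lemma}\label{integrate}
Let $\alpha$ be big and $\beta$ pseudo-effective. Let $f\geq0$ be a continuous function on $[0,1]$ such that $\langle(\alpha-t\beta)^{n-1}\rangle\cdot\beta\leq f(t)$ whenever $\alpha-t\beta$ is big. Then
$$\vol(\alpha-\beta)\geq\vol(\alpha)-n\int_0^1f(t)\,dt .$$
\end{lemma}

\begin{proof}
Let $t_0$ be the supremum of those $t\in[0,1]$ for which $\alpha-t\beta$ is big. Proposition \ref{deriv}(1) and continuity give $\vol(\alpha-t_0\beta)\geq\vol(\alpha)-n\int_0^{t_0}f$. Either $t_0=1$ or the left side is zero. The claim follows in both cases, because $f\geq0$.
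\end{proof}

\subsection{Theorem \ref{main}}
\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $\alpha,\beta$ are big and nef. Then all $s_k$ are positive. Put $q=s_2/s_1$. Lemma \ref{key} with $\eta=\alpha$ and $\zeta=\beta$ gives
$$\langle(\alpha-t\beta)^{n-1}\rangle\cdot\beta\leq\frac{(s_1-ts_2)_+^{n-1}}{s_1^{n-2}}=s_1(1-qt)_+^{n-1}$$
whenever $\alpha-t\beta$ is big. By Lemma \ref{integrate},
$$\vol(\alpha-\beta)\geq s_0-\frac{1-\rho^n}{q}\,s_1 .$$
If $q\leq1$, then $q=1-\rho$ and the right side equals $F$. If $q>1$, it equals $s_0-s_1/q\geq s_0-s_1=F$.

Now consider the general case. The function $F$ is continuous on $[0,\infty)^3$; along $s_1=0$ this holds because $|F-s_0|\leq ns_1$. Adding $\varepsilon\omega$ to both classes preserves their difference and the movability of $\beta$. So we may assume that both are big. Take $\alpha_m,\beta_m$ as in \eqref{fujita}. By \eqref{push} and the nef case,
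\begin{align*}
\vol\big(\alpha-(\mu_m)_*\beta_m\big)&\geq\vol(\mu_m^*\alpha-\beta_m)\geq\vol(\alpha_m-\beta_m)\\
&\geq F(\alpha_m^n,\ \alpha_m^{n-1}\cdot\beta_m,\ \alpha_m^{n-2}\cdot\beta_m^2).
\end{align*}
Since $(\mu_m)_*\beta_m\to Z(\beta)=\beta$, letting $m\to\infty$ proves \eqref{opt}.
\end{proof}

\subsection{Theorem \ref{sharp}}
Shephard \cite{She60} realized log-concave sequences as the mixed volumes of two simplices. We cut a corner off one of his simplices.

\begin{proof}[Proof of Theorem \ref{sharp}]
If $s_2=0$, take $X=\mathbb P^1\times\mathbb P^{n-1}$ with hyperplane classes $h_1,h_2$, and put $\alpha=(s_0/n)h_1+h_2$, $\beta=s_1h_1$. The intersection numbers are $s_0,s_1,0,\dots,0$, and $\vol(\alpha-\beta)=(s_0-ns_1)_+$ as required.

Suppose that $s_2>0$. Write $s_k=s_0q_1\cdots q_k$; the $q_k$ are rational. Set
$$q=q_2,\qquad b_1=1,\qquad b_k=q_k/q\quad(k\geq2),\qquad r=(1-q/q_1)^{1/n}.$$
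Then $1=b_1=b_2\geq\dots\geq b_n\geq0$ and $0\leq r<1$. In $\mathbb R^n$ put $\ell(x)=\sum x_i$ and
$$\Delta=\conv(0,e_1,\dots,e_n),\qquad P=\Delta\cap\{\ell\geq r\},\qquad Q=\conv(0,b_1e_1,\dots,b_ne_n).$$
We normalize volumes and mixed volumes so that $\Delta$ has volume one, and we write mixed volumes as products.

We first check Shephard's formula $\Delta^{n-k}\cdot Q^k=b_1\cdots b_k$. By continuity we may assume $b_k>0$. The faces $\conv(0,e_{k+1},\dots,e_n)\subset\Delta$ and $\conv(0,b_1e_1,\dots,b_ke_k)\subset Q$ lie in complementary coordinate subspaces, so monotonicity gives the inequality $\geq$. Conversely, let $S$ be the simplex with vertices $0$ and $\max(1,b_i/b_k)e_i$. Then $\Delta\subset S$ and $Q\subset b_kS$, so $\Delta^{n-k}\cdot Q^k\leq b_k^kS^n=b_1\cdots b_k$.

Next, for $t\geq0$ we have
$$P+tQ=(\Delta+tQ)\cap\{\ell\geq r\}.$$
The inclusion $\subset$ is clear. For the other, let $y\in\Delta$ and $z\in tQ$ satisfy $\ell(y)<r\leq\ell(y+z)$. Choose $c\in(0,1]$ with $\ell(y+cz)=r$. Then $y+cz\in P$ and $(1-c)z\in tQ$. It follows that $(P+tQ)^n=(\Delta+tQ)^n-r^n$. Comparing coefficients,
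$$P^n=1-r^n,\qquad P^{n-k}\cdot Q^k=b_1\cdots b_k\quad(k\geq1).$$

The normal fans of $P$ and $Q$ are rational. Let $X$ be a smooth projective toric variety whose fan refines both. The polytopes define nef $\mathbb R$-divisors $D_P,D_Q$, whose intersection numbers are the mixed volumes above (see \cite{Ful93}). The volume of $D_P-qD_Q$ is the volume of its polytope, which is
$$\{x:\ x+qQ\subset P\}=\{x\in\mathbb R_{\geq0}^n:\ r\leq\ell(x)\leq1-q\}.$$
Thus $\vol(D_P-qD_Q)=(\rho^n-r^n)_+$.

Finally put $\lambda=(s_1/q)^{1/n}$, $\alpha=\lambda\{D_P\}$ and $\beta=\lambda q\{D_Q\}$. Then $\alpha^n=s_1/q_1=s_0$, and $\alpha^{n-k}\cdot\beta^k=s_1q_2\cdots q_k=s_k$ for $k\geq1$. Moreover
$$\vol(\alpha-\beta)=\frac{s_1}{q}(\rho^n-r^n)_+=\Big(s_0-\frac{1-\rho^n}{q}s_1\Big)_+ .$$
This is $F_+$ if $q\leq1$. If $q>1$ it is zero, and so is $F_+=(s_0-s_1)_+$, because $q_1\geq q>1$.
\end{proof}

\subsection{Theorem \ref{psef}}
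\begin{proof}[Proof of Theorem \ref{psef}]
If $\alpha$ is not big, the right side is at most zero. Otherwise apply Lemma \ref{key} with $\gamma=\alpha-t\beta$ and $\zeta=\beta_j$, sum over $j$, and use Lemma \ref{integrate}.
\end{proof}

\begin{example}
Let $X$ be the blow-up of $\mathbb P^n$ at a point, with exceptional divisor $E$ and hyperplane class $H$. Take $\alpha=H$ and $\beta=cE$ with $c>0$. Trapani's example is the case $n=c=2$. For any K\"ahler class $\eta$, the integrand in Theorem \ref{psef} is $c^nt^{n-1}$. We get $\vol(H-cE)\geq1-c^n$, which is an equality for all $c\leq1$.
\end{example}

\begin{remark}
Without movability, the numbers $\alpha^{n-k}\cdot\beta^k$ alone do not suffice. In the example take $n=3$, and blow up further a line in $E$. Its normal bundle is $\mathcal O(1)\oplus\mathcal O(-1)$, so the new exceptional divisor $G$ satisfies $H^2\cdot G=H\cdot G^2=G^3=0$. Thus $(H,cG)$ has the same intersection numbers as $(H,0)$, although $H-cG$ is not pseudo-effective for large $c$.
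\end{remark}

\subsection{Theorem \ref{herm}}
Here $X$ is any compact complex manifold. We fix a Gauduchon metric $\omega$, that is, a Hermitian metric with $dd^c\omega^{n-1}=0$. Put $\theta=a-b$ and $\theta_\varphi=\theta+dd^c\varphi$.

The proof has three steps. The first uses envelopes, as Ko\l odziej and Tosatti \cite{KT21} did for $b=0$. The second is a scalar trace equation, a device used on K\"ahler manifolds in \cite[Proposition 5.3]{LMMQ26}. The third is Tosatti's variant \cite[Proposition 2.3]{Tos26} of Lamari's separation argument \cite{Lam99}; he remarks that it extends to non-K\"ahler manifolds, and we give the details.

\begin{lemma}\label{envelope}
For every $\varphi\in C^\infty(X,\mathbb R)$ we have $\int_{\{\theta_\varphi>0\}}\theta_\varphi^n\geq v$.
\end{lemma}

\begin{proof}
At any point, two semipositive $(1,1)$-forms $\chi,\xi$ satisfy
\begin{equation}\label{pointwise}
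\chi^n-n\chi^{n-1}\wedge\xi\leq\mathbf 1_{\{\chi-\xi>0\}}(\chi-\xi)^n .
\end{equation}
This is clear if $\chi$ is degenerate. Otherwise let $\lambda_i\geq0$ be the eigenvalues of $\xi$ with respect to $\chi$. The left side is $(1-\sum\lambda_i)\chi^n$. It is at most zero if some $\lambda_i\geq1$, and at most $\prod(1-\lambda_i)\chi^n$ if not.

For $0<\varepsilon\leq1$, consider the envelope
$$u=\sup\{w:\ w\text{ is $(a+\varepsilon\omega)$-psh},\ w\leq\varphi\}.$$
Constants are $(a+\varepsilon\omega)$-psh, so $\min\varphi\leq u\leq\max\varphi$. The envelope of a smooth function with respect to a Hermitian metric is $C^{1,1}$, by Chu and Zhou \cite{CZ19}. Hence $\chi=a+\varepsilon\omega+dd^cu$ is a semipositive form with bounded coefficients. Almost everywhere on $\{u=\varphi\}$ we have $dd^cu=dd^c\varphi$, that is, $\chi-(b+\varepsilon\omega)=\theta_\varphi$.

Almost everywhere on $\{u<\varphi\}$ we have $\chi^n=0$. Indeed, suppose that $u$ is twice differentiable at a point $x$ of this set and that $\chi(x)>0$. Let $p$ be its second order Taylor polynomial in coordinates $z$ centred at $x$. For small $\delta>0$ and then small $r>0$, the function $w=p+\delta(r^2/2-|z|^2)$ is $(a+\varepsilon\omega)$-psh and at most $\varphi$ on $\{|z|\leq r\}$. It is smaller than $u$ near $\{|z|=r\}$ and larger at $x$. Then $\max(u,w)$ contradicts the definition of $u$.

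Applying \eqref{pointwise} on $\{u=\varphi\}$, we obtain
\begin{equation}\label{contact}
\int_X\big(\chi^n-n\chi^{n-1}\wedge(b+\varepsilon\omega)\big)\leq\int_{\{\theta_\varphi>0\}}\theta_\varphi^n .
\end{equation}
On each member of a fixed finite cover by coordinate balls, $0\leq\chi\leq dd^c(C|z|^2+u)$ with $C$ independent of $\varepsilon$. Since $u$ is uniformly bounded, the Chern--Levine--Nirenberg inequalities bound all the masses $\int_X\chi^k\wedge\omega^{n-k}$ independently of $\varepsilon$. So the left side of \eqref{contact} differs by $O(\varepsilon)$ from
$$\int_X\big((\chi-\varepsilon\omega)^n-n(\chi-\varepsilon\omega)^{n-1}\wedge b\big).$$
This equals $v$ by Stokes' theorem, because $\chi-\varepsilon\omega=a+dd^cu$ and $a,b$ are closed. Let $\varepsilon\downarrow0$.
\end{proof}

Let $\mathcal P$ be the set of smooth positive $(1,1)$-forms $\xi$ with $\xi^n\geq v\,dV$. It is convex by Minkowski's determinant inequality.

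\begin{lemma}\label{trace}
For every Gauduchon metric $g$ there is $\xi\in\mathcal P$ with $\int_X\xi\wedge g^{n-1}\leq\int_X\theta\wedge g^{n-1}$.
\end{lemma}

\begin{proof}
The operator $\varphi\mapsto dd^c\varphi\wedge g^{n-1}$ is elliptic of index zero, and its kernel consists of the constants. As $g$ is Gauduchon, its image is the space of top degree forms with zero integral. Put $f=(dV/g^n)^{1/n}$. We can then solve
$$\theta_\varphi\wedge g^{n-1}=cfg^n,\qquad c=\int_X\theta\wedge g^{n-1}\Big/\int_Xfg^n .$$
By Lemma \ref{envelope} the set $\{\theta_\varphi>0\}$ is not empty, so $c>0$. On this set the arithmetic-geometric mean inequality gives $\theta_\varphi^n\leq(cf)^ng^n=c^ndV$. Hence $c^n\geq v$, again by Lemma \ref{envelope}. The form $\xi=v^{1/n}fg$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{herm}]
We claim that $\theta$ lies in the weak closure of $\mathcal P+dd^cC^\infty(X,\mathbb R)$ in the space of real $(1,1)$-currents. If not, the Hahn--Banach theorem gives a smooth real $(n-1,n-1)$-form $\Omega$ and $c>0$ such that
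$$\int_X(\xi+dd^c\varphi-\theta)\wedge\Omega\geq c\qquad\text{for all }\xi\in\mathcal P\text{ and all }\varphi .$$
Scaling $\varphi$ shows that $dd^c\Omega=0$. Adding large semipositive forms to $\xi$ shows that $\Omega\geq0$. For $\varepsilon>0$, the strictly positive form $\Omega+\varepsilon\omega^{n-1}$ is therefore $g^{n-1}$ for a Gauduchon metric $g$. If $\varepsilon$ is small, every $\xi\in\mathcal P$ satisfies
$$\int_X(\xi-\theta)\wedge g^{n-1}\geq c-\varepsilon\int_X\theta\wedge\omega^{n-1}>0 .$$
This contradicts Lemma \ref{trace}, and the claim is proved.

Take a net $\xi_i+dd^c\varphi_i\to\theta$ with $\xi_i\in\mathcal P$ and $\int_X\varphi_i\,\omega^n=0$. The masses $\int_X\xi_i\wedge\omega^{n-1}$ converge, since $\omega$ is Gauduchon. So along a subnet $\xi_i$ tends to a positive current $T$. Then $dd^c\varphi_i\wedge\omega^{n-1}$ converges weakly. The Green operator of the elliptic operator above is weakly continuous on distributions, so $\varphi_i$ converges to a distribution $\psi$. Thus $T=\theta-dd^c\psi$ is closed and lies in $\{a-b\}$.

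For every Hermitian metric $g$, the arithmetic-geometric mean inequality gives
$$\xi_i\wedge g^{n-1}\geq(v\,dV/g^n)^{1/n}g^n .$$
This inequality passes to $T$, and then to $T_{ac}$. Using a countable dense family of metrics, we see that at almost every point it holds for $T_{ac}$ and all positive forms $g$. At such a point take $g=T_{ac}+\varepsilon\omega$. The left side is then at most $g^n$, so $g^n\geq v\,dV$. Letting $\varepsilon\downarrow0$ gives $T_{ac}^n\geq v\,dV$.
\end{proof}

\begin{remark}
For K\"ahler forms $a,b$, this is another proof of Tosatti's inequality \eqref{morse}. Theorem \ref{herm} also has a movable version. Let $R,S$ be closed positive currents with analytic singularities, those of $S$ being of codimension at least two. On a common log-resolution, $\mu^*R=a+[E]$ and $\mu^*S=b+[E']$ with $E'$ exceptional. Applying the theorem to $a,b$ and pushing forward $T+[E]$, we get
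$$\vol(\{R\}-\{S\})\geq\int_X\big(R_{ac}^n-nR_{ac}^{n-1}\wedge S_{ac}\big)$$
on every compact complex manifold.
\end{remark}

\subsection{Theorem \ref{curves}}
As in \cite{Xia14}, we test against nef classes. The inequality we prove is modelled on Bonnesen's refinement of the Brunn--Minkowski inequality for convex bodies with projections of equal volume.

\begin{proof}[Proof of Theorem \ref{curves}]
The cone of classes of closed positive $(n-1,n-1)$-currents is dual to the nef cone \cite{DP04}, \cite[Theorem 2.1]{BDPP13}. A class in its interior contains a current $\geq\delta\omega^{n-1}$ for some $\delta>0$, where $\omega$ is a K\"ahler form. So it suffices to show that $\langle\alpha^{n-1}\rangle\cdot N>\langle\beta^{n-1}\rangle\cdot N$ for every nef class $N\neq0$.

Suppose that this fails for some $N$. As $t$ runs from $0$ to the last value for which $\alpha-tN$ is pseudo-effective, the volume goes continuously from $\vol(\alpha)$ to $0$. Hence there is $t\geq0$ such that $\gamma=\alpha-tN$ is pseudo-effective and $\vol(\gamma)=\vol(\beta)$. By \eqref{xiao} and \eqref{ktmov},
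\begin{align*}
\vol(\beta)=\vol(\gamma)&\geq\vol(\alpha)-nt\langle\alpha^{n-1}\rangle\cdot N\\
&\geq\vol(\alpha)-n(\alpha-\gamma)\cdot\langle\beta^{n-1}\rangle\\
&\geq\vol(\alpha)-n\,\alpha\cdot\langle\beta^{n-1}\rangle+n\vol(\beta).
\end{align*}
This contradicts the hypothesis.
\end{proof}

\begin{remark}
By \eqref{ktmov}, Xiao's hypothesis $\vol(\alpha)>n\,\alpha\cdot\langle\beta^{n-1}\rangle$ implies $\vol(\alpha)\geq\vol(\beta)$. So Theorem \ref{curves} contains his result. The coefficient $n-1$ cannot be increased, as one sees by taking $\alpha=\beta$ K\"ahler.
\end{remark}

\end{document}
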